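\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic,algorithm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\NSW}{\operatorname{NSW}}
\newcommand{\algclear}{\textsc{Alg-Clear}}
\newcommand{\algrotate}{\textsc{Alg-Rotate}}

\title{\bfseries Optimal Bounds on the Pareto Efficiency of EF1 Allocations\\ under Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How close to Pareto optimal can a fair allocation of indivisible goods be when valuations are subadditive? Barman and Suzuki showed that envy-freeness up to one good (EF1) can always be combined with $1/2$-approximate Pareto optimality. Mackenzie and Suzuki showed that for two agents the factor cannot exceed $1/\sqrt2$, and left the case of more agents open.

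We prove that $1/2$ is the best possible constant: the optimal factor for $n$ agents is $1/2+\Theta(1/n)$. The impossibility persists if goods may be discarded and EF1 is relaxed to envy-freeness up to any fixed number of goods. The positive side comes from a polynomial-time algorithm that turns any allocation into an EF1 allocation and retains a $2^{-(1-1/n)}$ fraction of its Nash welfare. This fraction is optimal for every $n$. It improves both the existential bound $1/2$ and the algorithmic bound $e^{-2/e}$ of Barman and Suzuki.
\end{abstract}

\section{Introduction}\label{sec:intro}

Can insisting on fairness make \emph{everyone} worse off? For indivisible goods, the standard fairness requirement is \emph{envy-freeness up to one good} (EF1)~\cite{LMMS04,Bud11}: whenever one agent envies another, deleting a single good from the envied bundle ends the envy. The standard efficiency requirement is \emph{Pareto optimality} (PO): no other allocation helps some agent while hurting none. Caragiannis et al.~\cite{CKMPSW19} proved that the two are compatible for additive valuations, since an allocation of maximum Nash welfare has both properties.

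This compatibility does not survive beyond additivity. It fails for subadditive valuations~\cite{CKMPSW19}, and recent work shows that it fails even for two submodular agents~\cite{MS26,CN26}. What remains is a quantitative question. An allocation is \emph{$\alpha$-PO} if the agents' values cannot all be multiplied by $1/\alpha$, with one of them multiplied by more. Let $\alpha_n$ be the supremum of all $\alpha$ such that every instance with $n$ subadditive agents has an allocation that is both EF1 and $\alpha$-PO.

Barman and Suzuki~\cite{BS24} proved that $\alpha_n\ge1/2$, by showing that some EF1 allocation has at least half of the maximum Nash welfare. They also gave a polynomial-time procedure that makes a given allocation EF1 and retains an $e^{-2/e}\approx0.479$ fraction of its Nash welfare. Mackenzie and Suzuki~\cite{MS26} established the tight factor $1/\sqrt2$ for two agents and left the sharp value of $\alpha_n$ open. To our knowledge, no upper bound below $1/\sqrt2$ was known for any $n$. In particular, it was not known whether EF1 can cost every agent half of her value at the same time.

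\paragraph{Our contributions.} We show that it can. Our main result (Theorem~\ref{thm:pareto}) is that
\[
2^{-(1-1/n)}\ \le\ \alpha_n\ \le\ 2^{-(1-1/\lfloor n/321\rfloor)},
\]
where the upper bound is for $n\ge642$. Hence $\alpha_n=1/2+\Theta(1/n)$, and the largest factor that holds for every number of agents is exactly $1/2$. The upper bound also applies to partial allocations, and to envy-freeness up to $k$ goods for every fixed $k$. We do not determine the exact value of $\alpha_n$ for an individual $n\ge3$.

For Nash welfare we obtain the exact answer for every $n$ (Theorem~\ref{thm:nash}). Any allocation can be made EF1 with polynomially many value queries while retaining a $2^{-(1-1/n)}$ fraction of its Nash welfare, and no larger fraction is achievable in any amount of time.

Our starting point is the method that Barman, Bhaskar and Shah~\cite{BBS20} used to bound the utilitarian price of EF1. They lay out the goods according to an efficient \emph{reference} allocation and grow a set one good at a time until somebody envies it. They then count the pieces into which the reference bundles have been cut. Their count is $3n+1$, and each piece is worth at most twice an agent's final value. We reach a count of $2n-1$, with each piece worth at most the agent's final value.

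The same count tells us what a hard instance must look like. With only $2n-1$ pieces, some reference bundle stays whole, and its owner loses nothing. A hard instance therefore needs many efficient allocations, among which the role of this lucky agent rotates. It must also prevent the agents from mixing those allocations. Section~\ref{sec:hard} constructs such an instance.

\paragraph{Related work.} The algorithm of~\cite{BBS20} adapts a cake-cutting procedure of Arunachaleswaran et al.~\cite{ABKR19}. Minimal envied sets also underlie the work of Chaudhury et al.~\cite{CKMS21} on envy-freeness up to any good (EFX). For a divisible cake, the count $2n-1$ arises from overlaying two partitions into $n$ intervals, as in Aumann and Dombb~\cite{AD15}. Barman and Suzuki~\cite{BS24} obtain their factor $1/2$ by confining each bundle to one reference bundle and charging it to that bundle's owner. We do the same and claim no novelty for this step. Our additions are a rule that makes the process polynomial at no loss, and a variant of envy-cycle elimination~\cite{LMMS04} that saves the last piece.

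The factor $2^{-(1-1/n)}$ appears in the work of Caragiannis, Gravin and Huang~\cite{CGH19} on partial EFX allocations for additive valuations. Feldman, Mauras and Ponitka~\cite{FMP24} study trade-offs between approximate EFX and Nash welfare. Constant-factor approximation algorithms for Nash welfare are known for submodular valuations with value queries~\cite{GHLVV23} and for subadditive valuations with demand queries~\cite{DLRV24}. Either can supply the input to our algorithm. Chandramouleeswaran and Nimbhorkar~\cite{CN26} take the complementary route of keeping PO exact and relaxing EF1.

Our hard instance uses two devices that are familiar from lower bounds for combinatorial auctions (see, e.g.,~\cite{DNS10}): partitions that cross one another, and valuations whose nonzero values lie within a factor of two.

\section{Preliminaries}\label{sec:prelim}

Write $[k]=\{1,\dots,k\}$. An instance has a set $[n]$ of agents and a set $G$ of $m$ indivisible goods.

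\paragraph{Agent valuations.} Agent $i$ has a valuation $v_i:2^G\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. Throughout, valuations are \emph{monotone}, so that $X\subseteq Y$ implies $v_i(X)\le v_i(Y)$, and \emph{subadditive}, so that $v_i(X\cup Y)\le v_i(X)+v_i(Y)$. A valuation is \emph{XOS} if it is a pointwise maximum of nonnegative additive functions. We use two immediate facts.
\begin{itemize}
\item A pointwise maximum of subadditive valuations is subadditive.
\item A monotone valuation whose values on nonempty sets lie in an interval $[a,2a]$ is subadditive.
\end{itemize}

\paragraph{Oracle access.} Our algorithms use only \emph{value queries}, which return $v_i(X)$ for a given agent $i$ and set $X$.

\paragraph{Allocations.} A \emph{partial allocation} $\calA=(A_1,\dots,A_n)$ is a tuple of pairwise disjoint subsets of $G$, called bundles. It is an \emph{allocation} if the bundles cover $G$. Under $\calA$, agent $i$ \emph{envies} a set $X$ if $v_i(X)>v_i(A_i)$.

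\paragraph{Fairness.} The following notion is EF1 when $k=1$.

\begin{definition}[EF$k$]
A partial allocation $\calA$ is \emph{envy-free up to $k$ goods} (EF$k$) if for all agents $i,j$ there is a set $Y\subseteq A_j$ with $|Y|\le k$ and $v_i(A_i)\ge v_i(A_j\setminus Y)$.
\end{definition}

The only external result that we use is the guarantee of envy-cycle elimination.

\begin{lemma}[Lipton et al.~\cite{LMMS04}]\label{lem:lipton}
Given monotone valuations and a partial EF1 allocation $\calP$, one can compute in polynomial time, using value queries, an EF1 allocation $\calA$ with $v_i(A_i)\ge v_i(P_i)$ for every agent $i$.
\end{lemma}

\paragraph{Efficiency.} The \emph{Nash welfare} of $\calA$ is $\NSW(\calA)=\big(\prod_i v_i(A_i)\big)^{1/n}$.

\begin{definition}[$\alpha$-PO]
Let $\alpha\in(0,1]$. A partial allocation $\calA$ is \emph{$\alpha$-PO} if there is no allocation $\calB$ such that $\alpha\cdot v_i(B_i)\ge v_i(A_i)$ for every agent $i$, with strict inequality for at least one agent.
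\end{definition}

As in the introduction, $\alpha_n$ is the supremum of all $\alpha$ for which every $n$-agent instance has an allocation that is EF1 and $\alpha$-PO.

\section{Price of EF1 for Nash Welfare}\label{sec:nash}

We first determine how much Nash welfare EF1 can cost. This will also give the positive half of our main result.

\begin{theorem}\label{thm:nash}
Given subadditive valuations and an allocation $\calW$, one can compute in polynomial time, using value queries, an EF1 allocation $\calA$ with
\[
\NSW(\calA)\ \ge\ 2^{-(1-1/n)}\cdot\NSW(\calW).
\]
For every $n\ge2$, no larger factor can be guaranteed, even for XOS valuations and with unlimited computation.
\end{theorem}

Fix the reference allocation $\calW=(W_1,\dots,W_n)$. Every bundle that we build has a \emph{home} $\ell\in[n]$ and is a subset of $W_\ell$. Empty bundles have homes too, and a set keeps its home when it changes hands. We call agent $\ell$ the \emph{owner} of every set with home $\ell$, whether or not she holds it. For a partial allocation $\calP$, the \emph{remainder} of $W_\ell$ is $R_\ell=W_\ell\setminus\bigcup_jP_j$.

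\begin{definition}\label{def:valid}
A partial allocation $\calP$ whose bundles have homes is \emph{valid} if each of its bundles $X$ satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item Either $X=\emptyset$, or there is a good $g\in X$ such that nobody envies $X\setminus\{g\}$.
\item The owner of $X$ does not envy $X$.
\end{enumerate}
\end{definition}

By (a), a valid partial allocation is EF1. No agent's value will ever decrease in our algorithms. Consequently, a set that satisfies (a) or (b) continues to do so, and a set that an agent does not envy, together with all its subsets, stays unenvied by her.

\subsection{Removing Envy toward the Remainders}\label{sec:clear}

Our first goal is a valid partial allocation in which nobody envies a remainder. The obvious approach is to hand out a minimal envied part of a remainder and return the recipient's old bundle to its own remainder. But then remainders can regain goods and become envied again, and there is no evident polynomial bound on the number of steps.

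Algorithm~\ref{alg:clear} instead keeps the released bundle aside as a \emph{spare} and continues to grow it. Goods are returned only when the spare has absorbed its entire remainder and is still unenvied. While a spare exists, its goods are not counted in any remainder.

\begin{algorithm}[htb]
\caption{\algclear}\label{alg:clear}
\textbf{Input:} An instance and a reference allocation $\calW$.

\textbf{Output:} A valid partial allocation in which nobody envies a remainder.
\begin{algorithmic}[1]
\STATE For each $j\in[n]$, set $P_j=\emptyset$ with home $j$, and set $R_j=W_j$
\WHILE{some agent envies some remainder $R_s$}
  \STATE Create a spare $X=\emptyset$ with home $s$ \COMMENT{A \emph{phase} begins; $\ell$ always denotes the current home of $X$}
  \WHILE{somebody envies $X$, or $R_\ell\ne\emptyset$}
    \IF{somebody envies $X$}
      \STATE Let $i=\ell$ if agent $\ell$ envies $X$, and otherwise let $i$ be any agent who envies $X$ \label{line:priority}
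      \STATE Swap $P_i$ and $X$, together with their homes \label{line:swap}
    \ELSE
      \STATE Move one good from $R_\ell$ to $X$ \label{line:grow}
    \ENDIF
  \ENDWHILE
  \STATE Set $R_\ell=X$ and drop the spare \label{line:return}
\ENDWHILE
\RETURN $\calP$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:clear}
\algclear{} stops after $O(n^2m^2)$ iterations of its inner loop. It returns a valid partial allocation in which nobody envies a remainder.
\end{lemma}

\begin{proof}
A swap strictly increases the value of one agent, and no other step changes anyone's value. We claim that $\calP$ is always valid and that the spare always satisfies (a). This holds initially, and a newly created spare is empty. Line~\ref{line:grow} adds one good to a set that nobody envies, so the result satisfies (a). In Line~\ref{line:swap}, the new spare is a former bundle and hence satisfies (a). The new bundle is the former spare, so it satisfies (a) as well. It also satisfies (b), because by Line~\ref{line:priority} its owner either receives it or does not envy it. This proves the claim.

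Next we bound the length of a phase. Remainders only shrink before Line~\ref{line:return}, so Line~\ref{line:grow} is executed at most $m$ times. In a run of consecutive swaps, the $n$ bundles and the spare form a fixed collection of $n+1$ sets. Each agent can move to a strictly better one of these at most $n$ times, so such a run has length at most $n^2$. A phase therefore has $O(n^2m)$ iterations.

To bound the number of phases, let $\Phi$ be the total number of goods in remainders that somebody envies. Consider a phase that starts at $R_s$ and ends with a spare whose home is $\ell$. The new remainder $R_\ell$ is unenvied. Every other remainder is a subset of what it was, so it stays unenvied if it was unenvied. Thus no remainder contributes more to $\Phi$ than before.

Moreover, $R_s$ contributes strictly less. It was envied and hence nonempty, so the first step of the phase moved a good out of it. If $\ell\ne s$, it has therefore shrunk, and if $\ell=s$, it now contributes nothing. Hence $\Phi$ decreases in every phase, and there are at most $m$ phases. At termination nobody envies a remainder, by the condition of the outer loop.
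\end{proof}

\subsection{Emptying One Remainder}\label{sec:rotate}

The $n$ bundles and $n$ remainders now cut the reference allocation into at most $2n$ pieces. To save one more piece, we keep growing bundles until some remainder is exhausted. Ordinary envy-cycle elimination could violate (b), since adding a good to a bundle may make its owner envious. In that case Algorithm~\ref{alg:rotate} lets the owner claim the enlarged bundle.

\begin{algorithm}[htb]
\caption{\algrotate}\label{alg:rotate}
\textbf{Input:} A valid partial allocation $\calP$ in which nobody envies a remainder.

\textbf{Output:} A partial allocation with the same properties in which some remainder is empty.
\begin{algorithmic}[1]
\WHILE{all remainders are nonempty}
  \FOR{each $j\in[n]$}
    \STATE Let $h_j$ be the home of $P_j$
    \IF{somebody envies $P_j$}
      \STATE Set $Q_j=P_j$, and let $c(j)$ be an agent who envies $P_j$
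    \ELSE
      \STATE Set $Q_j=P_j\cup\{g\}$ for some $g\in R_{h_j}$ \COMMENT{$Q_j$ is \emph{enlarged}}
      \STATE Set $c(j)=h_j$ if agent $h_j$ envies $Q_j$, and $c(j)=j$ otherwise
    \ENDIF
  \ENDFOR
  \STATE Find a cycle $C$ of the map $c:[n]\to[n]$, possibly of length one
  \STATE For all $j\in C$ simultaneously, make $Q_j$, with home $h_j$, the bundle of agent $c(j)$
\ENDWHILE
\RETURN $\calP$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:rotate}
\algrotate{} stops after $O(n^2m)$ iterations. It returns a valid partial allocation in which nobody envies a remainder and some remainder is empty.
\end{lemma}

\begin{proof}
Consider one iteration. We first check that the sets $Q_j$ with $j\in C$ are disjoint. This is trivial if $|C|=1$. Otherwise $c(j)\ne j$ for all $j\in C$, so every enlarged $Q_j$ on the cycle has $c(j)=h_j$. Since $c$ is injective on $C$, the added goods come from different remainders and are distinct.

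No agent's value decreases, because either $c(j)$ envies $Q_j$, or $c(j)=j$ and $Q_j\supseteq P_j$. A set $Q_j$ that is not enlarged still satisfies (a) and (b). An enlarged $Q_j$ satisfies (a) because nobody envied $P_j$. It satisfies (b) because its owner either receives it or does not envy it. Remainders only shrink, so they stay unenvied.

At most $m$ iterations allocate a new good. Every other iteration permutes the current $n$ bundles and strictly increases some agent's value, so at most $n^2$ of them occur in a row. When the loop stops, some remainder is empty.
\end{proof}

We can now count pieces, in the manner of~\cite{BBS20}.

\begin{lemma}\label{lem:count}
One can compute in polynomial time an EF1 allocation $\calA$ and nonnegative integers $q_1,\dots,q_n$ such that
\[
\textstyle\sum_{i}q_i\le2n-1\qquad\text{and}\qquad v_i(W_i)\le q_i\cdot v_i(A_i)\quad\text{for every agent }i.
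\]
\end{lemma}

\begin{proof}
Let $\calP$ be the result of running \algclear{} and then \algrotate. Let $q_i$ be the number of bundles with home $i$, plus one if $R_i\ne\emptyset$. There are $n$ bundles and at most $n-1$ nonempty remainders, so $\sum_iq_i\le2n-1$.

The set $W_i$ is the union of the $q_i$ sets just counted. Agent $i$ envies none of them, by (b) and Lemma~\ref{lem:rotate}. Subadditivity gives $v_i(W_i)\le q_i\cdot v_i(P_i)$. Finally, extend $\calP$ to an allocation $\calA$ by Lemma~\ref{lem:lipton}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nash}}\label{sec:proof-nash}

\begin{proof}
Take $\calA$ and $q_1,\dots,q_n$ from Lemma~\ref{lem:count}. We may assume that $\NSW(\calW)>0$, in which case every $q_i$ is at least $1$. Every positive integer $q$ satisfies $q\le2^{q-1}$, so
\[
\prod_iv_i(W_i)\ \le\ 2^{\sum_i(q_i-1)}\prod_iv_i(A_i)\ \le\ 2^{n-1}\prod_iv_i(A_i).
\]
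Taking $n$th roots proves the guarantee.

For tightness, fix $\theta>1$. Let $W_1$ consist of one good, let each of $W_2,\dots,W_n$ consist of two further goods, and put $W_{n+1}=\emptyset$. Define the XOS valuations
\[
v_i(X)=\max\big\{\,|X\cap W_i|,\ \ \theta\cdot\mathbf{1}[X\cap W_{i+1}\ne\emptyset]\,\big\}.
\]
Then $\NSW(\calW)=2^{1-1/n}$. Suppose that in an EF1 allocation some agent $i\ge2$ holds both goods of $W_i$, and take the least such $i$. Agent $i-1$ holds at most one good of $W_{i-1}$ and none of $W_i$, so her value is at most $1$. Yet she values the bundle of agent $i$, with any one good removed, at $\theta$ or more. This contradicts EF1. Hence every agent has value at most $\theta$ in every EF1 allocation. Letting $\theta\to1$ completes the proof.
\end{proof}

\section{Price of EF1 for Pareto Optimality}\label{sec:pareto}

The example just given says nothing about Pareto optimality, because agent $1$ loses nothing in it. We now show that the loss can be imposed on all agents at once.

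\begin{theorem}\label{thm:pareto}
The following hold for subadditive valuations.
\begin{enumerate}
\item Every instance with $n$ agents has an allocation that is EF1 and $2^{-(1-1/n)}$-PO.
\item Let $n\ge642$ and $K=\lfloor n/321\rfloor$. For every $k\ge1$ and every $\alpha\in(2^{-(1-1/K)},1]$, there is an instance with $n$ agents in which no partial allocation is both EF$k$ and $\alpha$-PO.
\end{enumerate}
Consequently, $\alpha_n=1/2+\Theta(1/n)$ and $\inf_n\alpha_n=1/2$.
\end{theorem}

\subsection{A Guarantee for Every Instance}\label{sec:guarantee}

The first part follows from Theorem~\ref{thm:nash}, with some care for agents whose value is zero.

\begin{lemma}\label{lem:positive}
Every instance with $n$ agents has an allocation that is EF1 and $2^{-(1-1/n)}$-PO.
\end{lemma}

\begin{proof}
Let $I$ be a largest set of agents who can simultaneously have positive value, and let $p=|I|$. If $p=0$, all valuations are identically zero and any allocation will do. Otherwise, let $\calW$ be an allocation of all goods to the agents in $I$ that maximizes $\prod_{i\in I}v_i(W_i)$. Apply Theorem~\ref{thm:nash} to the agents in $I$, and give the other agents nothing. The resulting allocation $\calA$ is EF1 among $I$ and satisfies
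\begin{equation}\label{eq:product}
\prod_{i\in I}v_i(A_i)\ \ge\ 2^{-(p-1)}\prod_{i\in I}v_i(W_i)\ >\ 0.
\end{equation}

By subadditivity, each $A_i$ with $i\in I$ contains a good $g_i$ with $v_i(\{g_i\})>0$. If an agent $z\notin I$ had positive value for $A_i\setminus\{g_i\}$, then giving her this set would leave $p+1$ agents with positive value. This is impossible, so $\calA$ is EF1 for all agents.

Put $\alpha=2^{-(1-1/n)}$, and suppose that $\calB$ witnesses that $\calA$ is not $\alpha$-PO. All agents in $I$ have positive value in $\calB$, so all other agents have value zero. The strict inequality therefore occurs within $I$. Since $\alpha^p\le2^{-(p-1)}$, the choice of $\calW$ gives
\[
\prod_{i\in I}v_i(A_i)\ <\ \alpha^p\prod_{i\in I}v_i(B_i)\ \le\ 2^{-(p-1)}\prod_{i\in I}v_i(W_i),
\]
contradicting~\eqref{eq:product}.
\end{proof}

\subsection{A Hard Instance}\label{sec:hard}

We begin with an informal description. The instance has $K$ efficient allocations, called \emph{layouts}, and $K$ agents called \emph{climbers}. With $\lambda=2^{1/K}$, each layout gives the climbers the values $2,2\lambda,\dots,2\lambda^{K-1}$, and passing to the next layout shifts these values cyclically. Within a layout, a chain of envy like the one in Section~\ref{sec:proof-nash} halves the value of every agent except the lowest climber. The climbers are left with roughly $2,\lambda,\dots,\lambda^{K-1}$. The next layout improves each of these values by the factor $2/\lambda$.

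The difficulty is that the climbers could mix layouts, each taking part of her bundle from the layout that she likes best. Subadditivity forces such parts to be valuable. To rule this out, we add many agents called \emph{guards}. A guard with a low value envies anyone who holds a sizable part of a climber's bundle from any layout. There are too many guards for all of them to be appeased with such parts. Most must instead hold guards' bundles from one common layout, and this uses up most of the climbers' bundles in every other layout.

\paragraph{Parameters.} Fix $n\ge642$, $k\ge1$ and $\theta\in(1,2)$. Put
\[
K=\lfloor n/321\rfloor\ge2,\qquad N=n-K\ge320K,\qquad M=40K+N\ge360K,\qquad\lambda=2^{1/K}.
\]
Let $D$ be an integer with $D>3k$ and $D>k/(\theta-1)$. There are $N$ guards, indexed by $[N]$, and $K$ climbers, indexed by $\mathbb{Z}_K$. Layouts are also indexed by $\mathbb{Z}_K$. The \emph{rank} of climber $i$ in layout $\tau$ is $(i-\tau)\bmod K\in\{0,\dots,K-1\}$.

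\paragraph{Goods.} The set of goods is $G=[M]^K\times[D]$. We write $g_\tau$, for $\tau\in\mathbb{Z}_K$, for the first $K$ coordinates of a good $g$. Layout $\tau$ partitions $G$ into $K$ \emph{large blocks} and $N$ \emph{small blocks}:
\begin{align*}
L^\tau_r&=\{g\in G:40r<g_\tau\le40(r+1)\}&&(0\le r\le K-1),\\
S^\tau_j&=\{g\in G:g_\tau=40K+j\}&&(j\in[N]).
\end{align*}
Every large block has $\Lambda=40|G|/M$ goods. For a set $X$ and a large block $L$, let $f(X,L)=|X\cap L|/\Lambda$. Removing $k$ goods from $X$ lowers $f(X,L)$ by at most $\eta=k/\Lambda$. Since $\Lambda\ge40MD$, the choice of $D$ ensures that
\begin{equation}\label{eq:eta}
N\eta<\tfrac1{120}\qquad\text{and}\qquad1+2\eta<\theta.
\end{equation}

A set \emph{covers} a small block if it contains all but at most $k$ of the block's goods. An agent covers a block if her bundle does. Any small block, and the intersection of any two small blocks from different layouts, has at least $D>2k$ goods. Hence:
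\begin{equation}\label{eq:cross}
\text{\emph{Small blocks covered by two different agents are distinct and belong to the same layout.}}
\end{equation}

\paragraph{Valuations.} Every agent values $\emptyset$ at $0$. The value of guard $j$ for a nonempty set $X$ is the largest of $1$ and those of the following terms that apply.
\begin{enumerate}[label=(G\arabic*),leftmargin=4em]
\item $(1+\theta)/2$, if $f(X,L)\ge1/5$ for some large block $L$.
\item $\theta$, if $j<N$ and $X$ covers $S^\tau_{j+1}$ for some $\tau$, or if $j=N$ and $f(X,L^\tau_1)\ge1/2$ for some $\tau$.
\item $2$, if $X\supseteq S^\tau_j$ for some $\tau$.
\end{enumerate}
The value of a climber for a nonempty set $X$ is the largest of $\theta$ and those of the following terms that apply. Here $\tau$ ranges over all layouts, and $r$ is her rank in $\tau$.
\begin{enumerate}[label=(C\arabic*),leftmargin=4em]
\item $2\lambda^r\cdot f(X,L^\tau_r)$.
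\item $\theta\lambda^r$, if $1\le r\le K-2$ and $f(X,L^\tau_{r+1})\ge1/2$.
\item $2\theta$, if $r=0$ and $X$ covers $S^\tau_1$.
\end{enumerate}

\begin{lemma}\label{lem:subadditive}
All these valuations are monotone and subadditive.
\end{lemma}

\begin{proof}
Each term is monotone in $X$. A guard's values on nonempty sets lie in $[1,2]$. For a climber, note that $\lambda^r<2$. The baseline $\theta$ and the terms (C2) and (C3) thus define a valuation whose values on nonempty sets lie in $[\theta,2\theta]$. Her valuation is the maximum of this one and the additive functions (C1). The two facts in Section~\ref{sec:prelim} now apply.
\end{proof}

For the rest of this subsection, fix a partial EF$k$ allocation $\calA$. We use EF$k$ in the following form: if an agent values some bundle at $y$ or more after the removal of any set of at most $k$ goods, then her own value is at least $y$. This includes the case in which the bundle is her own.

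Call $\calA$ \emph{active} if $f(A_x,L)\ge1/4$ for some agent $x$ and some large block $L$. The next lemma shows that the guards prevent mixing.

\begin{lemma}\label{lem:lock}
If $\calA$ is active, then there is a layout $\tau$ such that the following hold for every agent $x$.
\begin{enumerate}[label=(\roman*)]
\item Agent $x$ covers no small block of a layout other than $\tau$.
\item $f(A_x,L)<1/4$ for every large block $L$ of a layout other than $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some bundle contains at least a quarter of a large block. By~\eqref{eq:eta}, it still contains a fifth of that block after any $k$ goods are removed. By (G1) and EF$k$, every guard has value greater than $1$. Inspecting (G1)--(G3), we see that every guard either holds at least a fifth of a large block or covers a small block.

A fifth of a large block has $8|G|/M$ goods, so at most $M/8$ guards are of the first kind. Hence at least $N-M/8\ge2$ guards cover small blocks. By~\eqref{eq:cross}, these guards cover distinct blocks of a single layout $\tau$. Every agent differs from at least one of these guards, so~\eqref{eq:cross} also gives (i).

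For (ii), fix an agent $x$ and a large block $L$ of another layout. Let $z$ be the number of small blocks of $\tau$ that are covered by agents other than $x$. Then $N-M/8-1\le z\le N$. Each of these blocks contains exactly $\Lambda/M$ goods of $L$, of which $x$ holds at most $k$. Therefore
\[
f(A_x,L)\ \le\ 1-\frac zM+z\eta\ \le\ \frac{40K}{M}+\frac18+\frac1M+N\eta\ <\ \frac19+\frac18+\frac1{720}+\frac1{120}\ =\ \frac{177}{720}\ <\ \frac14.\qedhere
\]
\end{proof}

We now follow the chain of envy, first through the guards and then through the climbers.

\begin{lemma}\label{lem:guards}
Every guard has value at most $\theta$ in $\calA$.
\end{lemma}

\begin{proof}
Suppose not. Let $j$ be the least index of a guard to whom (G3) applies, and let $\tau$ be a layout such that she holds all of $S^\tau_j$. Her bundle still covers $S^\tau_j$ after any $k$ goods are removed.

Suppose first that $j>1$. By (G2) and EF$k$, guard $j-1$ has value at least $\theta$. By the minimality of $j$, this value comes from (G2), so she covers $S^\sigma_j$ for some layout $\sigma$. This contradicts~\eqref{eq:cross}, whether or not $\sigma=\tau$.

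Suppose now that $j=1$, and let $x$ be the climber of rank $0$ in $\tau$. By (C3) and EF$k$, her value is at least $2\theta$. It does not come from (C3), since she has rank $0$ only in $\tau$ and cannot cover $S^\tau_1$. The baseline, the terms (C2), and the term (C1) for $\tau$ are all smaller than $2\theta$. So her value comes from (C1) for a layout $\sigma\ne\tau$, and she holds more than half of a large block of $\sigma$. Thus $\calA$ is active, and by part (ii) of Lemma~\ref{lem:lock}, the layout given by that lemma is $\sigma$. But guard $1$ covers $S^\tau_1$, contradicting part (i).
\end{proof}

\begin{lemma}\label{lem:climbers}
There is a layout $\tau$ such that, in $\calA$, the climber of rank $0$ in $\tau$ has value at most $2\theta$, and the climber of rank $r$ has value at most $\theta\lambda^r$ for each $r\ge1$.
\end{lemma}

\begin{proof}
If a climber holds less than a quarter of each large block of a layout, then her term (C1) for that layout is less than $1$, and (C2) does not apply. We distinguish two cases.

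\medskip\noindent\emph{Case 1: $\calA$ is not active.} A climber's value can then exceed $\theta$ only through (C3). Different climbers have rank $0$ in different layouts, so by~\eqref{eq:cross}, (C3) applies to at most one climber. Choose $\tau$ so that this climber has rank $0$, or arbitrarily if there is no such climber.

\medskip\noindent\emph{Case 2: $\calA$ is active.} Let $\tau$ be given by Lemma~\ref{lem:lock}. By that lemma, no term from another layout raises a climber's value above $\theta$. In particular, the climber of rank $0$ in $\tau$ has value at most $2\theta$. Let $X_r$ be the bundle of the climber of rank $r$ in $\tau$. We prove by induction on $r$ that
\begin{equation}\label{eq:half}
f(X_r,L^\tau_r)<\tfrac12+\eta\qquad\text{for }1\le r\le K-1.
\end{equation}
Suppose that~\eqref{eq:half} fails for $r$ and holds for all smaller positive ranks. Then $X_r$ contains at least half of $L^\tau_r$ after any $k$ goods are removed, and every other agent holds less than half of $L^\tau_r$.
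\begin{itemize}
\item If $r=1$, then (G2) and EF$k$ show that guard $N$ has value at least $\theta$. However, (G3) does not apply to her, by Lemma~\ref{lem:guards}. Neither does (G2), since she holds less than half of $L^\tau_1$ and less than a quarter of $L^\sigma_1$ for each $\sigma\ne\tau$. So her value is less than $\theta$, a contradiction.
\item If $r\ge2$, then (C2) and EF$k$ show that the climber of rank $r-1$ has value at least $\theta\lambda^{r-1}$. However, neither (C2) nor (C3) applies to her in layout $\tau$. By the induction hypothesis and~\eqref{eq:eta}, her term (C1) for $\tau$ is less than $(1+2\eta)\lambda^{r-1}<\theta\lambda^{r-1}$. Her baseline and her remaining terms are at most $\theta<\theta\lambda^{r-1}$. This is again a contradiction.
\end{itemize}
This proves~\eqref{eq:half}. For $r\ge1$, the climber of rank $r$ therefore has value at most $\max\{\theta,\,(1+2\eta)\lambda^r,\,\theta\lambda^r\}=\theta\lambda^r$.
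\end{proof}

\subsection{Proof of Theorem~\ref{thm:pareto}}\label{sec:proof-pareto}

\begin{proof}
The first part is Lemma~\ref{lem:positive}. For the second part, note that $2^{-(1-1/K)}=\lambda/2$. Choose $\theta\in(1,2)$ so that $\beta=\theta\lambda/2$ is less than $\alpha$, and take the instance of Section~\ref{sec:hard}. Its valuations are subadditive by Lemma~\ref{lem:subadditive}.

Let $\calA$ be any partial EF$k$ allocation, and let $\tau$ be given by Lemma~\ref{lem:climbers}. Let $\calB$ be the allocation described by layout $\tau+1$: guard $j$ receives $S^{\tau+1}_j$, and the climber of rank $r$ in $\tau+1$ receives $L^{\tau+1}_r$. Passing from $\tau$ to $\tau+1$ lowers every rank by one, modulo $K$. Lemmas~\ref{lem:guards} and~\ref{lem:climbers}, together with (G3) and (C1), give the following bounds.
\begin{center}
\begin{tabular}{lcc}
\hline
Agent & Value in $\calA$ is at most & Value in $\calB$ is at least\\
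\hline
Guard & $\theta$ & $2$\\
Climber of rank $r\ge1$ in $\tau$ & $\theta\lambda^r$ & $2\lambda^{r-1}$\\
Climber of rank $0$ in $\tau$ & $2\theta$ & $2\lambda^{K-1}$\\
\hline
\end{tabular}
\end{center}
Since $\lambda^K=2$, in every row the first bound is at most $\beta$ times the second. Hence $v_x(A_x)\le\beta\cdot v_x(B_x)<\alpha\cdot v_x(B_x)$ for every agent $x$, and $\calA$ is not $\alpha$-PO.

Finally, we have $1+t\ln2\le2^t\le1+t$ for $t\in[0,1]$. The two parts thus give, for $n\ge642$,
\[
\frac12+\frac{\ln2}{2n}\ \le\ \alpha_n\ \le\ \frac12+\frac1{2\lfloor n/321\rfloor}.
\]
Together with the first part for smaller $n$, this proves the last assertion.
\end{proof}

Every partial EFX allocation is EF1. Theorem~\ref{thm:pareto} therefore shows that the factor $1/2$ which Barman and Suzuki~\cite{BS24} obtain for partial EFX allocations cannot be improved either, even if one asks only for approximate Pareto optimality.

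\section{Discussion}\label{sec:disc}

Under subadditive valuations, EF1 costs exactly a factor of $2^{1-1/n}$ in Nash welfare in the worst case, and a factor of $2-\Theta(1/n)$ in Pareto efficiency. With many agents, there are thus instances in which every fair outcome can be nearly doubled for all agents simultaneously. Several questions remain.
\begin{enumerate}
\item \emph{A fixed number of agents.} Our guarantee matches the upper bound of~\cite{MS26} for $n=2$. Is $\alpha_n=2^{-(1-1/n)}$ for every $n$? We have not optimized the constant $321$, but our construction cannot reach this value, because the guards do not take part in the rotation.
\item \emph{Smaller valuation classes.} The bound for Nash welfare is tight for XOS valuations, but the guards' valuations are not XOS. Is a constant above $1/2$ achievable for Pareto optimality under XOS or submodular valuations?
\item \emph{Relaxing both requirements.} Allowing the removal of any fixed number of goods does not help. Allowing a multiplicative amount of envy, as in~\cite{CN26}, leads to a trade-off with approximate Pareto optimality that our results do not determine.
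\end{enumerate}

\end{document}
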